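\documentclass[english,aps,preprint]{revtex4-1}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\Ld}{\mathcal{L}^{\dagger}}
\begin{document}
\title{Metastability and exact escape exponent of the three-photon degenerate parametric down-conversion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Three-photon down-conversion in a cavity is a direct source of non-Gaussian light. Mean-field theory predicts that photon loss gives it a stable steady state in a bounded region of driving amplitudes, even with a classical pump. We examine this prediction with the full master equation, using operator inequalities and no factorization or truncation. We prove that no steady state with finite photon number exists, for any loss rate, detuning and drive, and that every initial state escapes to infinite photon number in a finite mean time. The mean-field branch is metastable: throughout its stability region, its lifetime is at least exponentially large in $\gamma^{2}/\kappa^{2}$, where $\gamma$ is the loss rate and $\kappa$ the nonlinear coupling. For a resonant in-phase drive, we obtain the exponent in closed form up to the bifurcation, with matching upper and lower bounds. Without drive it is $(2\pi/\sqrt{3}-3)\gamma^{2}/36\kappa^{2}$. The known quasi-classical exponent has $2/3$ in place of $2\pi/\sqrt{3}-3\approx0.628$, so the third-order quantum noise shortens the lifetime by an exponentially large factor.
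\end{abstract}
\maketitle

\section{Introduction}

The conversion of one pump photon into three identical photons is the simplest non-Gaussian generalization of squeezing, and it has been observed in superconducting cavities \cite{Chang20}. Its description with a classical pump has long been known to be singular \cite{Fisher84,Braunstein87}, since the photon number of the lossless system diverges in finite time \cite{Hillery90}. The lossless problem is now well understood. The Hamiltonian has many self-adjoint extensions \cite{Fischer25}, different regularizations select different ones \cite{Fischer26}, and each describes a way of returning from infinity \cite{Teretenkov26}. Studies with dissipation usually include a saturating term, such as pump depletion or a Kerr nonlinearity \cite{Felbinger98,Zhang19,Gosner20,Bruno26}.

Seco and de Faria recently asked whether cavity loss is enough by itself \cite{Seco26}. In the mean-field approximation they found one stable branch, inside a three-cusped region of driving amplitudes, and concluded that the classically pumped cavity has finite steady states. Fluctuations, however, can carry a system out of a basin of attraction. For the undriven three-photon oscillator this was studied with thermal noise in Ref.~\cite{Tadokoro20} and with vacuum noise by Arndt and Hassler \cite{Arndt22}. The latter used a quasi-classical action, which omits the third-order derivatives in the equation of the Wigner function. At resonance their escape rate is proportional to $\exp(-\gamma^{2}/54\kappa^{2})$ in our notation. Omitting such derivatives is known to alter the switching rate of the two-photon oscillator \cite{Kinsler91}. Quantum rates for other driven systems have been derived from saddle points of the Keldysh action or from a hidden time-reversal symmetry \cite{Lee24,Carde25,Noachtar26}. We know of no exact exponent, or rigorous bound on the lifetime, for the three-photon cavity.

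In this article we treat the model of Ref.~\cite{Seco26} without approximation. We first show that it has no steady state of finite energy, for any parameters, and that its lifetime is always finite [Eqs.~(\ref{res-life}) and (\ref{res-tail})]. We then show that the lifetime is exponentially long in the whole mean-field stability region [Eq.~(\ref{res-meta})]. Finally, at resonance and for a real drive $0\le F<F_{c}=\gamma^{2}/48\kappa$, we prove that the lifetime $T$ obeys $\ln\gamma T=S+O(\ln(\gamma/\kappa))$, where
\begin{equation}
S=\frac{\gamma^{2}}{36\kappa^{2}}\left[\sqrt{3}\,(3+\nu^{2})\arctan\frac{\nu}{\sqrt{3}}-3\nu\right],\qquad\nu=\sqrt{1-F/F_{c}}.\label{S}
\end{equation}
For $F>F_{c}$ the lifetime is at most a power of $\gamma/\kappa$.

\section{Model}

We set $\hbar=1$ and measure all rates in units of the loss rate, so that $\gamma=1$. In the rotating frame, with $N=a^{\dagger}a$, detuning $\Delta$, complex drive $F$ and coupling $\kappa>0$, the Hamiltonian is
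\begin{equation}
H=\Delta N+i(Fa^{\dagger}-F^{*}a)+i\kappa(a^{\dagger3}-a^{3}).
\end{equation}
Writing $G=-iH-N/2$, the master equation and its adjoint generator are
\begin{equation}
\dot{\rho}=G\rho+\rho G^{\dagger}+a\rho a^{\dagger},\qquad\Ld X=G^{\dagger}X+XG+a^{\dagger}Xa.\label{master}
\end{equation}
Operator inequalities refer to expectation values on the space $\mathcal{D}$ of finite combinations of Fock states. We write $P_{n}$ for the projector on $N\le n$. The letters $c$ and $C$ denote positive constants that may change from line to line.

The mean-field equation is $\dot{\alpha}=-(1/2+i\Delta)\alpha+F+3\kappa\alpha^{*2}$. A fixed point $\alpha_{s}$ is linearly stable when \cite{Seco26}
\begin{equation}
|\alpha_{s}|^{2}<r_{b}^{2}=\frac{1/4+\Delta^{2}}{36\kappa^{2}}.\label{stable}
\end{equation}
By weak coupling we mean $\kappa\to0$ with $\Delta$ and $\kappa F$ fixed. This keeps $\kappa\alpha_{s}$ fixed, and with it the position in the stability diagram.

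Since $H$ is not essentially self-adjoint, we must first define the evolution. By the Lumer--Phillips theorem \cite{Lumer61}, the closure of the dissipative operator $G$ generates a contraction semigroup $U_{t}$ if $(1/2-G)\mathcal{D}$ is dense. Let $\psi$ be orthogonal to this space, and put $E_{n}=\sum_{k\le n}(k+1)|\psi_{k}|^{2}$. The real part of $\langle\psi,(1/2-G)P_{n}\psi\rangle=0$ gives
\begin{equation}
\tfrac{1}{2}E_{n}=\Re\langle(1-P_{n})\psi,GP_{n}\psi\rangle\le C\sqrt{n+1}\,(E_{n+3}-E_{n-3}).
\end{equation}
Hence $E_{n+3}\ge(1+c/\sqrt{n+1})E_{n-3}$. If $\psi\ne0$, then $E_{n}$ grows faster than any power, contradicting $E_{n}\le(n+1)\|\psi\|^{2}$. Thus the evolution $U_{t}$ between photon emissions needs no choice of extension, and $\mathcal{D}$ is a core of its generator.

The identity $\|a\psi\|^{2}=-2\Re\langle\psi,G\psi\rangle$ extends to the domain of this generator. It gives $\int_{0}^{\infty}\|aU_{t}\psi\|^{2}dt\le\|\psi\|^{2}$, so $aU_{t}\psi$ is defined by continuity for every $\psi$, as a square-integrable function of $t$. For an initial vector $\psi$, the state just after emissions at times $t_{1}<\dots<t_{j}$ is $\psi^{(j)}=aU_{t_{j}-t_{j-1}}\cdots aU_{t_{1}}\psi$. Integrating over all such times before $t$, we define
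\begin{equation}
\sigma_{j}(t)=\int|\psi^{(j)}\rangle\langle\psi^{(j)}|,\qquad\rho_{j}(t)=\int U_{t-t_{j}}|\psi^{(j)}\rangle\langle\psi^{(j)}|U_{t-t_{j}}^{\dagger},
\end{equation}
with $\sigma_{0}=\rho(0)$ and $\rho_{0}(t)=U_{t}\rho(0)U_{t}^{\dagger}$. Mixed states follow by linearity. The sum $\rho(t)=\sum_{j}\rho_{j}(t)$ is the minimal solution of Eq.~(\ref{master}), and it defines a semigroup \cite{Davies77,Chebotarev98}. The survival probability and the lifetime are
\begin{equation}
\mathcal{P}(t)=\tr\rho(t),\qquad T=\int_{0}^{\infty}\mathcal{P}(t)\,dt.
\end{equation}
Physically, $\mathcal{P}(t)$ is the probability that only finitely many photons have left the cavity by time $t$. We write $T_{\max}$ for the supremum of $T$ over initial states, and $T_{s}$ for the lifetime of the coherent state $|\alpha_{s}\rangle$.

Our main tool is an operator form of the Lyapunov method for Markov processes \cite{Meyn93}. Let $X$ and $Y$ be bounded and Hermitian, with $\Ld X\ge Y$. This inequality extends from the core $\mathcal{D}$ to the domain of the generator. Integrating the derivative of $\langle U_{t}\psi,XU_{t}\psi\rangle$ then gives
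\[
\langle X\rangle_{U_{t}\psi}+\int_{0}^{t}\langle X\rangle_{aU_{t'}\psi}\,dt'-\langle X\rangle_{\psi}\ge\int_{0}^{t}\langle Y\rangle_{U_{t'}\psi}\,dt',
\]
where $\langle X\rangle_{\psi}=\langle\psi,X\psi\rangle$, and by continuity this holds for all $\psi$. Applying it to $\psi^{(j)}$ and integrating over the emission times, we find
\[
\tr X(\rho_{j}+\sigma_{j+1}-\sigma_{j})\ge\int_{0}^{t}\tr Y\rho_{j}\,dt'.
\]
We now sum over $j$. The choices $X=\pm1$ and $Y=0$ show that $\tr\sigma_{j}\to1-\mathcal{P}(t)$. Moreover, $\langle n|\sigma_{j+1}|n\rangle=(n+1)\int_{0}^{t}\langle n+1|\rho_{j}|n+1\rangle dt'$ is summable in $j$, so the expectation of any compact operator in $\sigma_{j}$ tends to zero. Therefore, if $X$ is bounded above by a number $\xi$ plus a compact operator,
\begin{equation}
\tr X\rho(t)+\xi\,[1-\mathcal{P}(t)]\ge\tr X\rho(0)+\int_{0}^{t}\tr Y\rho(t')\,dt'.\label{dynkin}
\end{equation}
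Taking $\xi=\|X\|$, we have in particular
\begin{equation}
\int_{0}^{t}\tr Y\rho(t')\,dt'\le2\|X\|.\label{dynkin2}
\end{equation}

\section{Equations in phase space}

We use the quadratures defined by $a=q+ip$, with $[q,p]=i/2$, and the abbreviations
\begin{equation}
x=6\kappa q,\qquad u=\tfrac{1}{2}+x,\qquad b=\Re F-\tfrac{1}{2}q+3\kappa q^{2}.
\end{equation}
Let $\Op$ denote Weyl ordering. On Weyl symbols, $\Ld$ acts as the adjoint of the Kramers--Moyal operator of Ref.~\cite{Seco26},
\begin{equation}
(b+\Delta p-3\kappa p^{2})\partial_{q}+(\Im F-\Delta q-up)\partial_{p}+\frac{1}{8}(\partial_{q}^{2}+\partial_{p}^{2})+\frac{\kappa}{16}(\partial_{q}^{3}-3\partial_{q}\partial_{p}^{2}).\label{weyl}
\end{equation}
The last term is the third-order noise. We only use symbols that are polynomial in $p$, so the formulas of this section are exact identities between differential operators.

A positive symbol need not give a positive operator, and so we need forms whose sign is evident. Let $g(q)>0$ and $s=g'/2g$, where primes denote $q$ derivatives. By the Moyal product, the symbol of $p^{k}e(q)p^{k}$ is $(p^{2}+\partial_{q}^{2}/16)^{k}e$. The symbol of $gXg$ is obtained from that of $X$ by applying
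\[
g(q+\tfrac{i}{4}\partial_{p})\,g(q-\tfrac{i}{4}\partial_{p})=g^{2}\exp\left(-\frac{s'}{8}\partial_{p}^{2}+\frac{s'''}{1536}\partial_{p}^{4}-\dots\right).
\]
For functions $c_{k}(q)$, it follows that
\begin{equation}
\Op[g^{2}(c_{0}+c_{2}p^{2}+c_{4}p^{4})]=g\,(e_{0}+p\,e_{2}\,p+p^{2}c_{4}p^{2})\,g,\label{order}
\end{equation}
where
\begin{align}
e_{2}&=c_{2}+\tfrac{3}{2}s'c_{4}-\tfrac{1}{8}c_{4}'',\nonumber\\
e_{0}&=c_{0}+\tfrac{1}{4}s'c_{2}+\left(\tfrac{3}{16}s'^{2}-\tfrac{1}{64}s'''\right)c_{4}-\tfrac{1}{16}e_{2}''-\tfrac{1}{256}c_{4}''''.\label{e02}
\end{align}

Similarly, $\Op(\phi^{2}p^{2})=\phi p^{2}\phi+(\phi\phi''-\phi'^{2})/8$ for real $\phi(q)$. At $\Delta=0$, a function $V(q)$ with $V'=\phi^{2}$ therefore obeys
\begin{equation}
\Ld V=b\phi^{2}+\tfrac{1}{4}\phi\phi'+\tfrac{\kappa}{2}\phi'^{2}-\tfrac{\kappa}{4}\phi\phi''-3\kappa\,\phi p^{2}\phi.\label{LV}
\end{equation}
The last term is a negative operator. Wherever $\phi=g$, the other terms add up to $g^{2}(D-\kappa s'/2)$, with
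\begin{equation}
D(q,s)=b(q)+\tfrac{1}{2}s+\kappa s^{2}.\label{D}
\end{equation}

\section{Absence of steady states}

We now construct, for arbitrary parameters, a bounded observable whose expectation value increases in every state. Hillery's argument for the lossless system uses the second time derivative of $N$ \cite{Hillery90}. We use instead the second derivative of a bounded, steeply increasing function of $N$, in the spirit of the weighted commutator estimates of Froese and Herbst \cite{Froese82}. Up to Eq.~(\ref{res-life}), all constants are independent of the parameters.

Let $\Lambda=1+(1+|\Delta|+|F|)/\kappa$ and $m=C_{0}\Lambda^{2}$, with $C_{0}$ a large constant. For real $n\ge0$, we write $\bar{n}=n+1$ and define functions $\theta$, $\mu$, $\tau$ and $w$ by
\begin{equation}
\theta=\frac{1}{1+(\bar{n}/m)^{1/4}},\quad\sinh3\mu=m\theta^{6},\quad\tau=\tanh3\mu,\quad w_{n}=\exp\int_{0}^{n}\mu.
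\end{equation}
Then $d\mu/dn=-\tau(1-\theta)/2\bar{n}$. Since $\sinh3\mu\le m^{5/2}\bar{n}^{-3/2}$, the weight is bounded, with
\begin{equation}
\ln w_{\infty}\le Cm^{5/3},\qquad\ln(w_{\infty}/w_{n})\le1\quad\text{for }n\ge m^{5}.\label{wbound}
\end{equation}
Put $W=w_{N}$, $\tilde{G}=WGW^{-1}$ and $\tilde{a}=WaW^{-1}$. Our observable is
\begin{equation}
A=\Ld(W^{2})=WZW,\qquad Z=\tilde{G}+\tilde{G}^{\dagger}+\tilde{a}^{\dagger}\tilde{a}.
\end{equation}
With $K=(\tilde{G}-\tilde{G}^{\dagger})/2$, we have $\tilde{G}=K+(Z-\tilde{a}^{\dagger}\tilde{a})/2$, and hence
\begin{equation}
W^{-1}(\Ld A)W^{-1}=Z^{2}+[Z,K]+\tfrac{1}{2}\left([\tilde{a}^{\dagger},Z]\tilde{a}+\tilde{a}^{\dagger}[Z,\tilde{a}]\right).\label{virial}
\end{equation}
The first term is nonnegative. We show that the three-photon part of the second term is positive and dominates all the rest.

Let $Z_{3}$ and $K_{3}$ be the parts of $Z$ and $K$ that change the photon number by three. They are real, symmetric and antisymmetric respectively. Their $(n+3,n)$ elements are $2\kappa z_{n}$ and $\kappa h_{n}$, where
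\[
z_{n}=k_{n}\sinh\lambda_{n},\quad h_{n}=k_{n}\cosh\lambda_{n},\quad k_{n}^{2}=(n+1)(n+2)(n+3),\quad\lambda_{n}=\int_{n}^{n+3}\mu.
\]
Quantities with negative indices vanish. The symmetric matrix $[Z_{3},K_{3}]/2\kappa^{2}$ has diagonal elements $2(z_{n}h_{n}-z_{n-3}h_{n-3})$ and $(n+6,n)$ elements $z_{n+3}h_{n}-z_{n}h_{n+3}$. Let $R_{n}$ be its diagonal element in row $n$ minus the moduli of the two other elements of that row. The matrix is then bounded below by $R_{N}$.

Up to errors $O(\bar{n}^{-2})$, uniform in $m$, the logarithmic derivatives of $z_{n}$ and $h_{n}$ are
\[
\zeta=\frac{3\theta}{2\bar{n}},\qquad\eta=\frac{3[1-(1-\theta)\tau^{2}]}{2\bar{n}}\ge\zeta,
\]
and these change by $O(\bar{n}^{-2})$ over three steps. Therefore
\[
R_{n}=z_{n}h_{n}\left[6(\zeta+\eta)-6(\eta-\zeta)+O(\bar{n}^{-2})\right]=z_{n}h_{n}\left[18\theta/\bar{n}+O(\bar{n}^{-2})\right].
\]
As $\theta\ge\bar{n}^{-1/4}/2$, the first term dominates above some $n_{0}$ independent of $m$. For $n\le n_{0}$ we let $m\to\infty$. Then $\theta\to1$, the differences between the $\lambda_{n}$ vanish, and $R_{n}/z_{n}h_{n}\to2(1-k_{n-3}^{2}/k_{n}^{2})>0$. For large $C_{0}$ we thus have
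\begin{equation}
[Z_{3},K_{3}]\ge c\,\theta(N)\Omega_{N},\qquad\Omega_{n}=\kappa^{2}\tau e^{6\mu}\bar{n}^{2}.\label{main}
\end{equation}

To bound the remaining terms, we say that a band matrix has size $\omega_{n}$ if its elements in row $n$ are $O(\omega_{n})$ and change by $O(\omega_{n}/\bar{n})$ under one step along a diagonal. All sizes used here have bounded ratios between neighboring rows. The commutator of matrices of sizes $\omega_{n}$ and $\omega_{n}'$ has elements $O(\omega_{n}\omega_{n}'/\bar{n})$, because the leading products cancel. A Hermitian band matrix with elements $O(\omega_{n})$ is bounded below by $-C\omega_{N}$.

The matrices $Z_{3}$, $K_{3}$ and $\tilde{a}$ have sizes $\kappa\tau e^{3\mu}\bar{n}^{3/2}$, $\kappa e^{3\mu}\bar{n}^{3/2}$ and $\bar{n}^{1/2}$. With $\ell_{n}=\ln(w_{n+1}/w_{n})$, the other elements of $Z$ are $2F\sqrt{\bar{n}}\sinh\ell_{n}$, its conjugate, and $-n(1-e^{-2\ell_{n-1}})$. Those of $K$ are $F\sqrt{\bar{n}}\cosh\ell_{n}$, minus its conjugate, and $-i\Delta n$. So $Z-Z_{3}$ and $K-K_{3}$ have the sizes of $Z_{3}$ and $K_{3}$ multiplied by $r_{n}=\Lambda e^{-2\mu}\bar{n}^{-1/2}$. Every term of Eq.~(\ref{virial}) other than $Z^{2}$ and $[Z_{3},K_{3}]$ then has elements $O((r_{n}+r_{n}^{2})\Omega_{n})$.

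For $\bar{n}\le m$ we have $\theta\ge1/2$ and $e^{3\mu}\ge m/64$. For $\bar{n}\ge m$ we have $1/\theta\le2(\bar{n}/m)^{1/4}$. In both cases $r_{n}/\theta\le C\Lambda/\sqrt{m}=C/\sqrt{C_{0}}$, so Eq.~(\ref{main}) absorbs these terms when $C_{0}$ is large. Since $\theta\Omega_{n}\ge\kappa^{2}m\theta^{7}\bar{n}^{2}\ge2^{-7}\kappa^{2}m$, we arrive at
\begin{equation}
\Ld A\ge c\kappa^{2}m\,W^{2},\qquad\|A\|\le C\kappa m^{5/2}w_{\infty}^{2}.\label{LA}
\end{equation}
Equations (\ref{dynkin2}), (\ref{wbound}) and (\ref{LA}) give our first result. For all parameters and all initial states,
\begin{equation}
T\le T_{*}=\kappa^{-1}e^{C\Lambda^{10/3}},\qquad\int_{0}^{\infty}\tr\left[1_{N\ge m^{5}}\,\rho(t)\right]dt\le\frac{C\Lambda^{3}}{\kappa}.\label{res-life}
\end{equation}
As $\mathcal{P}$ is nonincreasing, $\mathcal{P}(t)\le T_{\max}/t$. The semigroup property improves this to $\mathcal{P}(t)\le\exp(1-t/eT_{\max})$. In particular, the minimal evolution has no invariant state.

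The instability does not depend on choosing the minimal solution. Let the constants now depend on the parameters, so that $A$ has size 1. Take a smooth function $\chi$, with values in $[0,1]$, equal to 1 on $[0,1/2]$ and to 0 on $[1,\infty)$. Put $A_{L}=\chi(N/L)A\chi(N/L)$ with $L\ge40$. The difference $A-A_{L}$ has size 1 uniformly in $L$. Hence $\Ld(A-A_{L})$ has elements $O(\sqrt{n})$, which vanish for $n<L/3$, and
\begin{equation}
\Ld A_{L}\ge c\kappa^{2}m-C\sqrt{N}\,1_{N\ge L/3}.\label{LAL}
\end{equation}
Suppose that a density matrix $\rho_{ss}$ solves the stationary master equation for all Fock matrix elements with indices up to $L$. Then $\tr\rho_{ss}\Ld A_{L}=0$, which is a finite sum, and so
\begin{equation}
\sum_{n\ge L/3}\sqrt{n}\,\langle n|\rho_{ss}|n\rangle\ge c,\qquad\langle N\rangle_{ss}\ge c\sqrt{L},\label{res-tail}
\end{equation}
with $c$ independent of $L$.

Letting $L\to\infty$, we conclude that Eq.~(\ref{master}) has no stationary solution with finite $\langle N\rangle$, or even with finite $\langle\sqrt{N}\rangle$. Steady states computed in a truncated Fock space have photon numbers that diverge at least as the square root of the cutoff. Integrating Eq.~(\ref{LAL}) in time shows likewise that every positive normalized solution has $\int_{0}^{t}\langle\sqrt{N}\rangle dt'=\infty$ for $t>T_{*}$. The finite stationary photon number of Ref.~\cite{Seco26} is therefore a consequence of factorizing the moments.

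\section{Lifetime in the stability region}

The mean-field branch nevertheless has a precise quantum meaning. From here on we work at weak coupling, with $\kappa$ sufficiently small, and the constants depend only on $\Delta$ and $\kappa F$.

Let $\alpha_{s}$ satisfy Eq.~(\ref{stable}), and put $a=\alpha_{s}+d$. The terms linear in $d$ cancel. The jump operator becomes $d$, and the Hamiltonian becomes
\[
H_{d}=\Delta d^{\dagger}d+3i\kappa(\alpha_{s}^{*}d^{\dagger2}-\alpha_{s}d^{2})+i\kappa(d^{\dagger3}-d^{3}).
\]
Dropping the last term leaves a generator $\Ld_{2}$ that does not depend on $\kappa$. Its drift matrix $J$ is stable, so there is a real matrix $\Sigma>0$ with $\det\Sigma=1$ and $J^{T}\Sigma+\Sigma J<0$. If $Q$ is the vector of the quadratures of $d$, then $\tilde{N}=Q^{T}\Sigma Q-1/2$ is the number operator of a squeezed mode. It obeys $\Ld_{2}\tilde{N}\le-3c_{*}\tilde{N}+C$ for some $c_{*}>0$.

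Consider the compact observable $X=z(\tilde{N})$, where
\[
z(n)=\frac{1}{1+e^{\delta(n-n_{1})}},\qquad j(n)=\sqrt{-dz/dn},\qquad0<\delta\le1.
\]
In the eigenbasis of $\tilde{N}$,
\[
(\Ld X)_{ln}=i(H_{d})_{ln}[z(n)-z(l)]+\sum_{k}d_{kl}^{*}d_{kn}\left[z(k)-\tfrac{1}{2}z(l)-\tfrac{1}{2}z(n)\right].
\]
The indices differ by at most three, and $|d\ln j/dn|\le\delta/2$. Each bracket thus equals $-j(l)j(n)$ times the same bracket with $z(n)$ replaced by $n$, up to an error $O(\delta)j(l)j(n)$. The cubic term has elements $O(\kappa\bar{n}^{3/2})$, and we obtain
\begin{equation}
\Ld X\ge j(\tilde{N})^{2}\left[3c_{*}\tilde{N}-C-C\delta(\tilde{N}+1)-C\kappa(\tilde{N}+1)^{3/2}\right].
\end{equation}

We fix $\delta$ with $C\delta\le c_{*}$, and take $n_{1}=\delta_{1}/\kappa^{2}$ with $\delta_{1}$ so small that $C\kappa\sqrt{2n_{1}+1}\le c_{*}$. The bracket can then be negative only for bounded $n$ or for $n\ge2n_{1}$. Since $j(n)^{2}\le e^{-\delta|n-n_{1}|}$, it follows that $\Ld X\ge-Ce^{-c/\kappa^{2}}$.

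In this basis, $|\alpha_{s}\rangle$ is a fixed squeezed vacuum, whose number distribution decays exponentially. Starting from this state, Eq.~(\ref{dynkin}) with $\xi=0$ gives
\begin{equation}
\mathcal{P}(t)\ge\tr X\rho(t)\ge1-C(1+t)e^{-c/\kappa^{2}},\qquad T_{s}\ge c\,e^{c/\kappa^{2}}.\label{res-meta}
\end{equation}
At every interior point of the stability region, the field stays near the mean-field value for an exponentially long time.

\section{Escape exponent at resonance}

We now take $\Delta=0$ and real $F$, with $f=12\kappa F\in[0,1/4)$. The phases $\arg F=\pm2\pi/3$ are equivalent by symmetry. Here $b=(f-x+x^{2})/12\kappa$ vanishes at $x_{\pm}=6\kappa q_{\pm}=(1\pm\nu)/2$, where $\nu=\sqrt{1-4f}$. The point $q_{-}=\alpha_{s}$ is stable and $q_{+}$ is a saddle.

In the quasi-classical theory, the escape path is the segment joining these points \cite{Arndt22}. This suggests using a function of $q$ that grows as fast as Eq.~(\ref{LV}) allows. The equation $D(q,s_{0})=0$ has the solution $s_{0}=y_{0}(x)/6\kappa$, where
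\begin{equation}
y_{0}+\frac{y_{0}^{2}}{3}=\frac{\nu^{2}}{4}-\left(x-\frac{1}{2}\right)^{2},\qquad y_{0}=-\frac{3}{2}+\sqrt{\frac{9+3\nu^{2}}{4}-3\left(x-\frac{1}{2}\right)^{2}}.\label{ellipse}
\end{equation}
This is an arc of an ellipse, and its area gives the exponent in Eq.~(\ref{S}):
\begin{equation}
4\int_{q_{-}}^{q_{+}}s_{0}\,dq=\frac{1}{9\kappa^{2}}\int_{x_{-}}^{x_{+}}y_{0}\,dx=S.
\end{equation}
In this section we prove that the lifetime is at least of order $e^{S}$.

The right side of the first relation in Eq.~(\ref{ellipse}) has zero integral over $[x_{-},1/2+\nu]$. So $y_{0}$, which is real on that interval, has a negative integral there. We can thus fix $x_{e}=6\kappa q_{e}$ in $(x_{+},1/2+\nu)$ with $\int_{x_{-}}^{x_{e}}y_{0}\,dx<0$. On $[q_{-}-1,q_{e}+1]$, the derivative $s_{0}'$ is bounded, and $\partial_{s}D=1/2+y_{0}/3\ge c$ at $s=s_{0}$. Hence $s=s_{0}-C_{1}\kappa$ satisfies $D-\kappa s'/2\le0$ for a large constant $C_{1}$. We set
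\begin{equation}
g=\exp\left(2\int_{q_{-}}^{q}s\right),\qquad\phi=\chi g,\qquad V(q)=\int_{-\infty}^{q}\phi^{2},
\end{equation}
where $\chi$ now equals 1 on $[q_{-},q_{e}]$ and falls smoothly to 0 over a unit distance on each side.

On the left edge, $b$, $g$ and $s$ are bounded. On the right edge, $g$ is exponentially small, while $b$ and $s$ are $O(1/\kappa)$. Equation (\ref{LV}) therefore gives $\Ld V\le C$. Also $V(\infty)\ge ce^{S}$, because $g^{2}\ge ce^{S}$ for $|q-q_{+}|\le1$.

The field can also leave in two other directions. Let $q_{l}$, with $l=0,1,2$, be the Hermitian part of $e^{-2\pi il/3}a$, so that $q_{0}+q_{1}+q_{2}=0$. These rotations change only the phase of $F$. In Eq.~(\ref{LV}), they replace $b$ by $b-3F/2\le b$. Thus $\Ld V(q_{l})\le C$ for each $l$.

Next we show that $\sum_{l}V(q_{l})$ is large at infinity, although the $q_{l}$ do not commute. Let $\vartheta$ decrease smoothly from 1 to 0 on $[q_{e}+1,q_{e}+2]$, and put $\Theta=\vartheta(q_{0})\vartheta(q_{1})\vartheta(q_{2})$. We have $e^{ikq_{1}}=e^{-ikq_{0}}e^{-ikq_{2}}e^{i\omega k^{2}}$ for a real constant $\omega$. The kernel of $\Theta$ between eigenstates of $q_{0}$ and $q_{2}$, with eigenvalues $r$ and $r'$, then has modulus proportional to $|\vartheta(r)\tilde{\vartheta}(-r-r')\vartheta(r')|$. Here $\tilde{\vartheta}-\vartheta$ has the Fourier transform $(e^{i\omega k^{2}}-1)\widehat{\vartheta'}(k)/ik$, so it decreases rapidly. The kernel is therefore square integrable, and $\Theta$ is compact.

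Expanding $1-\Theta$ as a telescoping sum gives $\|\psi\|\le\|\Theta\psi\|+\sum_{l}\|[1-\vartheta(q_{l})]\psi\|$. Since $V\ge V(\infty)(1-\vartheta)^{2}$, the Cauchy--Schwarz inequality yields
\begin{equation}
\sum_{l}V(q_{l})\ge V(\infty)\left(\tfrac{1}{4}-\Theta^{\dagger}\Theta\right).
\end{equation}

In the state $|\alpha_{s}\rangle$, each $q_{l}$ is Gaussian with variance $1/4$ and mean at most $q_{-}$. It exceeds $q_{-}+r$, for $r\ge0$, with probability at most $e^{-2r^{2}}$. By concavity $s_{0}(q_{-}+r)\le\nu r$, so $g^{2}(q_{-}+r)\le e^{2r^{2}}$. Together these give $\langle V(q_{l})\rangle\le C/\kappa$. Equation (\ref{dynkin}), with $X=-\sum_{l}V(q_{l})$ and $\xi=-V(\infty)/4$, now gives
\begin{equation}
1-\mathcal{P}(t)\le C(t+1/\kappa)\,e^{-S},\qquad T_{s}\ge c\,e^{S}.\label{lower}
\end{equation}

\section{Optimality of the exponent}

To prove that the escape does occur at this rate, we need an observable of order $e^{S}$ that increases in every state. The term $-3\kappa\phi p^{2}\phi$ in Eq.~(\ref{LV}) now has the wrong sign. We compensate it using the damping of $p$, whose rate $u$ is positive along the escape path. A polynomial observable will cover the region far behind the stable point, and Eq.~(\ref{res-life}) will cover large photon numbers.

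We begin with a new weight. Let $\epsilon=\nu/64$, and define $s(q)>0$ on the whole line by
\begin{equation}
D(q,s)=6\kappa u+\frac{\epsilon}{s}.\label{sdef}
\end{equation}
As before, $g=\exp(2\int_{q_{-}}^{q}s)$, and we put $y=6\kappa s$. Equation (\ref{sdef}) reads $h(s)=\beta(q)$, with $h=\epsilon/s-s/2-\kappa s^{2}$ and $\beta=b-6\kappa u$. Since $h$ decreases from $+\infty$ to $-\infty$, there is a unique smooth solution. It obeys $s\le2\max(-\beta,0)+\sqrt{2\epsilon}$, and $s'=\beta'/h'$ with $h'\le-1/2$. Hence, up to errors $O(\kappa)$,
\begin{equation}
0\le y\le\max(x-x^{2},0),\qquad s'\text{ lies between }0\text{ and }1-2x.\label{ys}
\end{equation}

We also need higher derivatives. We have $\beta''=6\kappa$ and $\beta'^{2}=12\kappa\beta+O(1)\le C(1+1/s)$, so $|x|\le C(1+s^{-1/2})$. The $k$th derivative of the inverse of $h$ is $O(s^{k+1})$ for $s\le1$. It is $O(1/s)$ for $s\ge1$ and $k\ge2$, because $\kappa s$ is bounded. The chain rule gives
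\begin{equation}
s'=O(\min(s,1)),\qquad s'',\ s''',\ s''''=O(\min(s,1/s)).\label{sder}
\end{equation}

The weight satisfies
\begin{equation}
g^{2}\le\kappa^{-C}e^{S},\qquad g^{2}/s\ge c\,(1+\kappa g^{2}).\label{gb}
\end{equation}
For the first bound, on $[q_{-},q_{+}]$ we have $0\le s-s_{0}\le12\kappa u+2\epsilon/s$, together with $s\ge c$ and $s_{0}\ge c\min(q-q_{-},q_{+}-q)$. So $s-s_{0}$ has an integral $O(\ln(1/\kappa))$ there. Outside this interval, at a distance $r\ge1$ from it, $s\le\epsilon/\beta\le\epsilon/(\nu r/4+3\kappa r^{2})$, whose integral is of the same order.

For the second bound, note that on the left the last estimate gives $s\le1/16r$, and hence $g^{2}\ge cr^{-1/4}$. For $q\ge q_{-}$, the bound $s'\le2$ gives $s^{2}\le C+\ln g^{2}$. Thus $g^{2}/s\ge c$ everywhere. Finally, $1/s\ge c\kappa$ by Eq.~(\ref{ys}).

Let $\chi(x)$ now increase smoothly from 0 to 1 on $-2/5\le x\le-1/3$, and define
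\begin{equation}
A_{1}=\Op(V-8\kappa vp^{2}),\qquad v=\chi g^{2},\qquad V=\int_{-\infty}^{q}v.
\end{equation}
With $L_{0}=b\partial_{q}+\partial_{q}^{2}/8+\kappa\partial_{q}^{3}/16$, Eq.~(\ref{weyl}) shows that $\Ld A_{1}$ has the symbol
\[
(L_{0}V-2\kappa v+3\kappa^{2}v')+\kappa(16uv-8L_{0}v-3v)p^{2}+24\kappa^{2}v'p^{4}.
\]
We write it in the form (\ref{order}). The coefficient $c_{4}$ is nonnegative everywhere, so only $e_{2}$ and $e_{0}$ have to be estimated. For $x\ge-1/3$, Eq.~(\ref{sdef}) gives
\begin{align}
c_{0}&=\epsilon/s+\kappa(1+6x+2y+s'/4),\qquad c_{4}=16\kappa y,\nonumber\\
c_{2}&=\kappa\left[8(1+2x)(1-2y)-3-32\epsilon-4(1+y)s'-2\kappa s''\right].
\end{align}
By Eqs.~(\ref{e02}) and (\ref{sder}),
\begin{align}
e_{2}/\kappa&=8(1+2x)(1-2y)-3-32\epsilon-4(1-5y)s'-14\kappa s'',\nonumber\\
e_{0}&=\epsilon/s+\kappa\Gamma+O(\kappa/s),\nonumber\\
\Gamma&=1+6x+2y+3ys'^{2}+\tfrac{1}{4}s'(1+c_{2}/\kappa).
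\end{align}

The signs follow from Eq.~(\ref{ys}) and $32\epsilon\le1/2$. In the next two paragraphs we omit errors $O(\kappa)$ from the numerical bounds. For $0\le x\le1$,
\[
3\ge(1+2x)(1-2y)\ge1-2x^{2}+4x^{3}\ge25/27.
\]
For $0\le x\le1/2$ this gives $e_{2}/\kappa\ge1/2+8x(1-2x)+32x^{3}$. For $x\ge1/2$ we have $(1+2x)(1-2y)\ge1$ and $4(1-5y)s'\le1$, so $e_{2}/\kappa\ge7/2$. Thus $e_{2}>0$ for all $x\ge0$. For $-1/3\le x\le0$ we only need $e_{2}=O(\kappa)$.

For $0\le x\le1$ we also have $-1\le1+c_{2}/\kappa\le27$. Then $\Gamma\ge3/4$ on $[0,1/2]$, and $\Gamma\ge1+6x-27(2x-1)/4\ge1/4$ on $[1/2,1]$. Outside $[0,1]$, $s$ is bounded and $\Gamma=O(1+|x|)=O(1/s)$. Hence $e_{0}\ge\epsilon/2s$ for all $x\ge-1/3$.

In the strip $-2/5\le x\le-1/3$, the function $s$ and the $q$ derivatives of $s$ and $\chi$ are $O(\kappa)$. There $e_{2}=O(\kappa)$ and $e_{0}=b\chi+O(\kappa)\ge-C\kappa$. For $x\le-2/5$ all coefficients vanish.

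The negative contributions are thus confined to $-2/5\le x\le0$, where $g\le1$, $s\le C$ and $u\ge1/10$. Using $pg=g(p-is)$ there, and Eq.~(\ref{gb}), we obtain
\begin{equation}
\Ld A_{1}\ge c\,(1+\kappa g^{2})\,1_{x\ge-1/3}-C\kappa\,(pu^{2}p+1).\label{LA1}
\end{equation}

We remove the last term with the potential of the mean-field flow, $\Phi=\Op(\int_{0}^{q}b-up^{2}/2)$. In terms of the Hermitian operators $B_{1}=b-3\kappa p^{2}$ and $B_{2}=(up+pu)/2$, Eq.~(\ref{weyl}) gives
\begin{equation}
\Ld\Phi=B_{1}^{2}+B_{2}^{2}-\tfrac{1}{8}+O(\kappa^{2}),
\end{equation}
where the error is a number. We bound this in two ways. First, $B_{2}^{2}=pu^{2}p-9\kappa^{2}/4$. Second, by the uncertainty relation,
\[
B_{1}^{2}+B_{2}^{2}\ge-i[B_{1},B_{2}]=\tfrac{1}{2}x^{2}+18\kappa^{2}p^{2}-\tfrac{1}{8}.
\]
We also have $\Ld x=(f-x+x^{2})/2-18\kappa^{2}p^{2}$. For $\Psi=\Phi/9+\Phi+x$, we use the first bound on $\Phi/9$ and the second on $\Phi$. For any $f\ge0$, this gives
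\begin{equation}
\Ld\Psi\ge\tfrac{1}{9}pu^{2}p+x^{2}-\tfrac{x}{2}-\tfrac{19}{72}-C\kappa^{2}\ge\tfrac{1}{9}pu^{2}p+\tfrac{1}{80}1_{x<-1/3}-\tfrac{1}{3}1_{x\ge-1/3}.\label{LPsi}
\end{equation}
Combining Eqs.~(\ref{LA1}) and (\ref{LPsi}), with a large constant $C_{2}$ and then small $\kappa$, we find
\begin{equation}
\Ld A_{2}\ge c\kappa\,(1+g^{2}),\qquad A_{2}=A_{1}+C_{2}\kappa\Psi.\label{LA2}
\end{equation}

It remains to make $A_{2}$ bounded. Let $P=P_{M}$ with $M=\lceil m^{5}\rceil+3$, and let $\Pi=1_{N\ge m^{5}}$. At weak coupling $\Lambda=O(\kappa^{-2})$, so $M\le\kappa^{-C}$. For $\psi\in\mathcal{D}$, put $\psi_{1}=[P,G]\psi$ and $\psi_{2}=[P,a]\psi$. Then
\[
\langle\Ld(PA_{2}P)\rangle_{\psi}=\langle\Ld A_{2}\rangle_{P\psi}+2\Re\langle P\psi,A_{2}\psi_{1}+a^{\dagger}A_{2}\psi_{2}\rangle+\langle A_{2}\rangle_{\psi_{2}}.
\]
The vectors $\psi_{1}$ and $\psi_{2}$ contain at most $M+3$ photons, and their norms are at most $\kappa^{-C}\|\Pi\psi\|$. The coefficients of the differential operators $A_{2}$ and $a^{\dagger}A_{2}$ are bounded by $1+g^{2}$ times a polynomial in $|q|$ and $1/\kappa$. By Eq.~(\ref{gb}), the last two terms are then bounded in modulus by
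\[
\kappa^{-C}e^{S/2}\,\|(1+g^{2})^{1/2}P\psi\|\,\|\Pi\psi\|+\kappa^{-C}e^{S}\|\Pi\psi\|^{2}.
\]
Completing the square with Eq.~(\ref{LA2}), and using $1-P\le\Pi$, we get
\begin{equation}
\Ld(PA_{2}P)\ge c\kappa-\kappa^{-C}e^{S}\,\Pi,\qquad\|PA_{2}P\|\le\kappa^{-C}e^{S}.\label{cut}
\end{equation}

By Eq.~(\ref{res-life}), $\int_{0}^{\infty}\tr\Pi\rho\,dt\le\kappa^{-C}$. Equation (\ref{dynkin2}) therefore bounds the lifetime of every initial state by $\kappa^{-C}e^{S}$. Together with Eq.~(\ref{lower}), and restoring $\gamma$, we have proved
\begin{equation}
c\,e^{S}\le\gamma T_{s}\le\gamma T_{\max}\le(\gamma/\kappa)^{C}e^{S}.\label{res-exp}
\end{equation}
This holds for $\Delta=0$, each fixed $F/F_{c}\in[0,1)$, and all sufficiently small $\kappa/\gamma$.

The same observables show that the exponential protection ends at the bifurcation. For $f>1/4$ we have $18\kappa b\ge3(f-1/4)/2>0$, and
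\[
\Ld u^{3}=18\kappa bu^{2}-54\kappa^{2}pu^{2}p+27\kappa^{2}u+O(\kappa^{4}).
\]
Since $u\ge1/6$ for $x\ge-1/3$, Eq.~(\ref{LPsi}) gives $\Ld(\Psi+C_{3}u^{3})\ge c$ for a large constant $C_{3}$. The argument leading to Eq.~(\ref{cut}) applies with $g$ and $e^{S}$ replaced by 1. Hence $\gamma T_{\max}\le(\gamma/\kappa)^{C}$ for each fixed $F/F_{c}>1$.

\section{Discussion}

Linear loss removes the need for a self-adjoint extension in the three-photon down-conversion with a classical pump, but it does not remove the divergence of the photon number. The stability region of Ref.~\cite{Seco26} is a region of metastability. A true steady state of finite energy requires an additional term, such as those of Refs.~\cite{Felbinger98,Zhang19,Gosner20,Bruno26}. If that term acts only above $L$ photons, Eq.~(\ref{res-tail}) forces the stationary photon number to grow with $L$.

Spectra obtained by linearization should accordingly be read as properties of the metastable regime. Equation (\ref{res-meta}) guarantees such a regime at weak coupling, where $r_{b}^{2}\gg1$. The spectra of Ref.~\cite{Seco26} were drawn for $\gamma=1$, $\Delta=20$ and $\kappa=10$, where $r_{b}^{2}\approx0.11$ is smaller than the vacuum fluctuations. The results of Sec.~IV hold at those parameters, but our lower bounds on the lifetime do not apply.

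The lifetime is also sensitive to the third-order noise at leading order. Dropping the term $y_{0}^{2}/3$ in Eq.~(\ref{ellipse}) turns the ellipse into a parabola, and $S$ into $\gamma^{2}\nu^{3}/54\kappa^{2}$. At $F=0$ this is the result of Arndt and Hassler \cite{Arndt22}. Near the bifurcation, the bracket in Eq.~(\ref{S}) is $2\nu^{3}/3-2\nu^{5}/45+\dots$, so the two exponents agree as $F\to F_{c}$. Without drive, the exact value is
\begin{equation}
S=\left(\frac{2\pi}{\sqrt{3}}-3\right)\frac{\gamma^{2}}{36\kappa^{2}},
\end{equation}
about six percent below the quasi-classical one. The quasi-classical lifetime is then too long by a factor that grows exponentially as the coupling becomes weaker.

Several questions remain open. We have not determined the prefactor of the lifetime, or the exact exponent for nonzero detuning and other drive phases. Outside the stability region, the polynomial bound is proved only for the resonant in-phase drive. We have also not excluded stationary matrices with infinite $\langle\sqrt{N}\rangle$, which could be sustained only by probability returning from infinity. Since our bounds use neither detailed balance nor an exact steady state, the method may also be useful for the nondegenerate process and for higher orders of squeezing.

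\end{document}
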